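\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}

\def\CP{\mathbf{CP}^2}
\def\RP{\mathbf{RP}^4}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\KS{\mathrm{KS}}
\def\Arf{\mathrm{Arf}}
\def\Pin{\mathrm{Pin}}
\def\SO{\mathrm{SO}}
\def\cO{\mathcal{O}}

\begin{document}

\title[Smoothing non-orientable $4$-manifolds]{Smoothing non-orientable $4$-manifolds with finite cyclic fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed non-orientable $4$-manifold with finite cyclic fundamental group is smoothable exactly when its Kirby--Siebenmann invariant vanishes, and we list the smoothable ones up to homeomorphism. The main step is a cancellation theorem with no stable range hypothesis, whose only exceptions are the analogues of $\CP\#\RP$.
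\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Teichner, Ruberman and Stern~\cite{RS} put a smooth structure on the fake manifold $*\CP\#*\RP$. In view of the classification by Hambleton, Kreck and Teichner~\cite{HKT}, this showed that the Kirby--Siebenmann invariant $\KS$ is the only obstruction to smoothing a closed non-orientable $4$-manifold with fundamental group of order $2$. For orientable manifolds gauge theory gives further obstructions. Here we settle the non-orientable problem for every finite cyclic group.

\begin{theo}\label{smooth}
A closed non-orientable topological $4$-manifold with finite cyclic fundamental group is smoothable if and only if $\KS=0$.
\end{theo}

No homeomorphism classification was available beyond order $2$, so we have to supply one. Two manifolds are \emph{stably homeomorphic} if they become homeomorphic after connected sums with copies of $S^2\times S^2$. Call a manifold as in Theorem~\ref{smooth} \emph{exceptional} if $|\pi_1|\equiv2\pmod4$, its Euler characteristic $\chi$ is $2$, and its universal cover is not spin. The basic example is $\CP\#\RP$.

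\begin{theo}\label{cancel}
Let $X$ be a closed non-orientable topological $4$-manifold with finite cyclic fundamental group. If $X$ is not exceptional, then every manifold that is stably homeomorphic to $X$ and has the same Euler characteristic is homeomorphic to $X$. If $X$ is exceptional, such manifolds fall into at most two homeomorphism types.
\end{theo}

We construct all the manifolds with $\KS=0$ explicitly, and so can count them.

\begin{coro}\label{count}
The number of homeomorphism types of closed smooth non-orientable $4$-manifolds with fundamental group $\Z/2n$ and Euler characteristic $\chi$ is as follows.
\[
\begin{array}{c|cccc}
 &\chi=1&\chi=2&\chi=3,5,\dots&\chi=4,6,\dots\\ \hline
n\text{ odd}&1&5&4&6\\
n\text{ even}&1&5&3&6
\end{array}
\]
\end{coro}

Hambleton and Kreck classified orientable $4$-manifolds with finite cyclic fundamental group~\cite{HKb}. They also proved cancellation for manifolds with finite fundamental group that already split off an $S^2\times S^2$~\cite{HKa}; see also~\cite{Khan}. We follow their plan of moving hyperbolic planes by homeomorphisms, but use strong approximation in place of the extra summand. For non-orientable manifolds with $n$ odd, the stable classification is due to Debray~\cite{Debray}, and Torres~\cite{Torres} classified certain families up to homeomorphism. Our smooth models are quotients of the kind used in~\cite{FS,RS}. For $n=1$ we obtain a new smoothing of $*\CP\#*\RP$, from the trace of $5$-surgery on the trefoil. We say nothing about the other question raised in~\cite{RS}, that of telling such smoothings apart.

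One entry of the table conflicts with the literature. Hambleton and Hillman~\cite{HH} count four homeomorphism types with $\pi_1=\Z/4$ and $\chi=1$, two of them with $\KS=0$, and ask whether the one that is not the geometric quotient of $S^2\times S^2$ is smoothable. We find only one with $\KS=0$. There are indeed two bordism classes, but the proof of Lemma~\ref{models} shows that a single manifold carries both.

\section{Construction of the manifolds}

We deduce Theorem~\ref{smooth} from Theorem~\ref{cancel}, which is proved in the following two sections. Throughout, $X$ is a closed connected non-orientable topological $4$-manifold with fundamental group $\pi=\langle g\rangle$ of order $2n$, and $\Lambda=\Z[\pi]$. Let $x$ and $y$ generate $H^1(\pi;\F_2)$ and $H^2(\pi;\F_2)$, and use the same letters for their pullbacks. Then $x=w_1(X)$ and $x^2=ny$. We have $\chi=\dim H_2(X;\F_2)$, and there is an exact sequence
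\begin{equation}\label{hopf}
H_3(X)\to H_3(\pi)\to\pi_2(X)\otimes_\Lambda\F_2\to H_2(X)\xrightarrow{\,y\,}\F_2\to0
\end{equation}
with $\F_2$ coefficients. So $\chi\geq1$, and the spherical classes form the kernel of $y$, of dimension $\chi-1$.

We first recall the stable classification. Say that $X$ has \emph{type I} if its universal cover is not spin. Otherwise the Wu class $v_2$ is $0$ (\emph{type II}) or $y$ (\emph{type III}). In type II, $\chi$ is even and $y^2=0$. In type III, $\chi\equiv y^2\pmod 2$. Let $\ell$ be the non-trivial real line bundle on $B\pi$, and $L$ a complex line bundle generating $H^2(\pi;\Z)$. A \emph{structure} of type I, II or III on a manifold is a map to $B\pi$ together with, respectively, an orientation of $T\oplus\ell$, a spin structure on $T\oplus\ell$, or a spin structure on $T\oplus\ell\oplus L$, where $T$ is the tangent bundle. We give $X$ a structure of its own type that induces an isomorphism on $\pi_1$. By Kreck's theorem~\cite{Kreck,Teich}, two such manifolds are stably homeomorphic exactly when they have the same type and admit bordant structures. Changing the structure changes the bordism class by an automorphism of the bordism group.

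The bordism group is computed by a spectral sequence with $E^2_{p,q}=H_p(\pi;\Omega_q)$, where $\Omega_q$ is topological oriented or spin bordism and $g$ acts by $-1$. The twisted integral homology of $\pi$ is $\Z/2$ in even degrees and $0$ in odd degrees. In type I it follows that $\KS$, $\chi\bmod2$ and $y^2$ determine the bordism class. In types II and III, let $\Omega$ be the subgroup of classes with $\KS=0$. The term $E_{0,4}=\Z/2$ is generated by the $E_8$-manifold and detected by $\KS$. So $\Omega$ is built from $E_{4,0}$, $E_{3,1}$ and $E_{2,2}$, each of order at most $2$.
\begin{itemize}
\item If $n$ is odd, $\pi\to\Z/2$ induces an isomorphism on $E^2$. By~\cite[\S9]{KT}, $\Omega=0$ in type II and $\Omega=\Z/8$ in type III. The generators of $\Z/8$ are the classes with $\chi$ odd.
\item If $n$ is even, the differential $E^2_{p,1}\to E^2_{p-2,2}$ is dual to $Sq^2+xSq^1+v_2$, by~\cite{Teich}. In type II this operation sends $y$ to $y^2$, so $E_{2,2}$ dies. Also $E_{4,0}$ dies, since $y^2$ vanishes on manifolds. In type III it sends $x$ to $xy$, so $E_{3,1}$ dies. Thus $|\Omega|\leq2$ in type II and $|\Omega|\leq4$ in type III.
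\end{itemize}

We also use the Arf invariant of~\cite{HKT}. A $\Pin^c$ structure $s$ is a complex line bundle $L_s$ with a spin structure on $T\oplus\det T\oplus L_s$. A surface dual to $L_s$ inherits a $\Pin^-$ structure, whose Brown invariant $\beta(s)\in\Z/8$ is an invariant of topological $\Pin^c$ bordism. It equals $\pm1$ on $\RP$. On a smooth oriented manifold with dual surface $F$ it equals $4\Arf(F)=(F\cdot F-\sigma)/2$. Twisting $s$ by $\det T\otimes\C$ gives the inverse bordism class, so it changes the sign of $\beta$. The smooth $\Pin^c$ bordism groups are finite $2$-groups, generated in dimension four by $\RP$ and $\CP$~\cite{BG}. So on a smooth manifold, twisting by a flat bundle of odd order leaves $\beta$ unchanged. Moreover, if $k\equiv5\pmod8$ and $s^k$ is the twist of $s$ by $L_s^{(k-1)/2}$, which has line bundle $L_s^k$, then
\begin{equation}\label{power}
\beta(s^k)=\beta(s)+4(\chi+w_1^4).
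\end{equation}
Indeed both sides are bordism homomorphisms, and they agree on the two generators.

Now we build the manifolds. Every lens space $L(p,q)$ double covers a lens space $L(2p,q')$; let $\tau$ be the covering involution. Suppose that $L(p,q)$ bounds a smooth oriented $Y$, and that $\pi_1(\partial Y)\to\pi_1(Y)=\Z/n$ is onto. Write $Y/\tau$ for the result of identifying boundary points by $\tau$. It is a closed smooth non-orientable manifold with $\pi_1=\Z/2n$ and $\chi=\chi(Y)$.

Let $m,l$ be a basis for the Heegaard torus of $S^1\times S^2$, with $m$ the common meridian. Attach a $2$-handle to $S^1\times B^3$ along $\gamma=m+nl$, with framing one less than the framing given by the torus. The result is a rational ball $B$ with $\pi_1=\Z/n$, as in~\cite{CH}. The surgery changes the Heegaard gluing by a Dehn twist, so $\partial B$ is a lens space of order $n^2$, with meridians $m$ and $m'=m\pm n\gamma$. Put
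\[
R=B/\tau.
\]
This has $\chi=1$, and hence type III. For $n=1$ it is $\RP$.

Given two manifolds with structures of one type, their \emph{circle sum} $X_1\circ X_2$ is obtained from $X_1\#X_2$ by surgery on the loop $g_1g_2^{-1}$, framed so that the structure extends. It has fundamental group $\pi$, and both $\chi$ and the bordism class add. We use the following smooth manifolds.
\begin{itemize}
\item $P_0$ and $M_0$, of types II and III, are obtained by surgery on the $2n$-th power of the generator in $S^1\widetilde\times S^3$. They are null-bordant and have $\chi=2$. We put $M_1=R$.
\item For $n$ odd, $M_2=R\circ R$ and $M_4=M_2\circ M_2$. To get $M_3$, take three parallel generating circles in $S^1\widetilde\times S^3$ that are permuted by a rotation of order three. Replace their neighborhoods, symmetrically, by three copies of the exterior of a generating circle in $R$. Then $\chi(M_r)=r$ for $1\le r\le4$.
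\item For $n$ even, choose $k\equiv5\pmod8$ prime to $n$. If $s$ is a structure on $R$, then so is $s^k$, after composing the map to $B\pi$ with $g\mapsto g^k$. Let $R'$ denote $R$ with this structure, and put $M_2=R\circ(-R')$.
\item For $n$ even, give the circle bundle $S(\ell\oplus\mathbf R)$ over $L(2n,1)$ a type II structure that is non-bounding on the fibre (compare~\cite{DYY}). Surgery on a fibre gives a manifold $P_1$ of type II with $\chi=2$.
\end{itemize}

\begin{lemma}\label{models}
If $\KS(X)=0$, then exactly one manifold in the following list is stably homeomorphic to $X$ and has the same Euler characteristic.
\begin{itemize}
\item[(I)] $R\,\#\,j\CP$ and $M_0\,\#\,j\CP$, for $j\geq1$.
\item[(II)] $P_r\,\#\,j(S^2\times S^2)$, for $j\geq0$, with $r=0$ if $n$ is odd and $r=0,1$ if $n$ is even.
\item[(III)] $M_r\,\#\,j(S^2\times S^2)$, for $j\geq0$, with $0\leq r\leq4$ if $n$ is odd and $0\leq r\leq2$ if $n$ is even.
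\end{itemize}
\end{lemma}

\begin{proof}
In type I there is a spherical class of odd square, so $\chi\geq2$. If $y^2=0$, the dual of $y$ is a non-zero spherical class of even square, so $\chi\geq3$. The list realizes each remaining pair $(y^2,\chi)$ once.

In type II only $n$ even needs comment. The manifold $P_1$ is bordant to a bundle over the $3$-skeleton of $B\pi$ with non-bounding circle fibres, so it represents the generator of $E_{3,1}$. This is non-zero in $\Omega$ because $E^2_{5,0}=0$.

In type III with $n$ even, $w_1^4=0$ and $\chi(R)=1$, so $R$ and $R'$ are not bordant by~\eqref{power}. Thus $\Omega$ has exactly four elements, represented by $M_0$, $R$, $R'$ and $M_2$.

There remains type III with $n$ odd. The elements of $\Omega=\Z/8$ are $\pm r[R]$ for $0\leq r\leq4$. We have to show that $M_3$ represents $\pm3[R]$, that this class does not occur with $\chi=1$, and that $4[R]$ does not occur with $\chi=2$.

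For $v\in\pi_2(X)$, let $q(v)\in\F_2$ be the number of double points of an immersed sphere with trivial normal bundle representing $v$. This is a quadratic refinement of the intersection form on $\pi_2(X)\otimes_\Lambda\F_2$. If $\chi$ is odd then $x^4\neq0$, so~\eqref{hopf} identifies this space with the space of spherical classes, on which the form is non-singular. The Arf invariant of $q$ is then a stable invariant $\Arf(X)$, and it vanishes when $\chi=1$. The three copies of $R$ give an orthonormal basis of $H_2(M_3;\F_2)$, and the spherical classes are those of even weight. So $M_3$ has type III, and its symmetry permutes the three non-zero spherical classes. Hence $q$ is constant on them, which forces $\Arf(M_3)=1$. We conclude that
\begin{equation}\label{arf}
[X]=\pm[R]\ \text{ if }\Arf(X)=0,\qquad [X]=\pm3[R]\ \text{ if }\Arf(X)=1.
\end{equation}

Finally, suppose that $\chi(X)=2$ and $[X]=4[R]$. The dual of $y$ in $M_4=M_2\circ M_2$ is the sum of two disjoint copies of one sphere, so it has a representative with $q=0$. Transport this by a stable homeomorphism and project it to $\pi_2(X)$. The discarded part is zero in mod $2$ homology and lies in a hyperbolic summand, so we get $v\in\pi_2(X)$ dual to $y$ with $q(v)=0$. The spherical classes of $X\circ R$ form a plane in which $v$ is non-zero. So $\Arf(X\circ R)=0$. This contradicts~\eqref{arf}, since $[X\circ R]=5[R]$.
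\end{proof}

\begin{lemma}\label{fake}
For each odd $n$ there is a smooth exceptional manifold $E$ with $\pi_1=\Z/2n$ that is not homeomorphic to $R\#\CP$.
\end{lemma}

\begin{proof}
We first compute $\beta$ for a quotient $Y/\tau$, where $\partial Y$ is a lens space of odd order $p$. Let $N$ be a simply connected smooth spin manifold with the same boundary. The form on $H_2(N;\F_2)$ is non-singular and alternating of rank $\chi(N)-1$, so it is the form on the spherical classes of $N/\tau$. Thus $N/\tau$ has type III and odd Euler characteristic. An even form of determinant $\pm p$ has Arf invariant zero exactly when $p\equiv\pm1\pmod8$~\cite{Levine}. So~\eqref{arf}, with $n=1$, gives $\beta(N/\tau)=\pm p$.

A closed oriented characteristic surface $F\subset Y$ determines a $\Pin^c$ structure on $Y$ that restricts to the unique spin structure on $\partial Y$. Replacing $N$ by $Y$ changes the bordism class by that of $Y\cup-N$. Therefore $Y/\tau$ has a $\Pin^c$ structure with
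\begin{equation}\label{brown}
\beta=\pm p+4\Arf(F).
\end{equation}
Taking $Y=B$ and $F$ empty gives $\beta=\pm1$ for one $\Pin^c$ structure on $R$. The others are twists of it by flat bundles, so $\beta=\pm1$ for all of them.

The class $J=3m-2m'=m\mp2n\gamma$ is primitive, so it is a knot on the Heegaard torus of $\partial B$. It is null-homotopic in $\partial B$, and the torus gives it the framing $\pm6n^2$. Attach a $2$-handle to $B$ along $J$ with framing $k=\pm(6n^2-1)$, and call the result $Y$. Again the gluing changes by a Dehn twist, so $\partial Y$ is a lens space, of order $n^2|k|$. Also $\pi_1(Y)=\Z/n$, and $H_2(Y)$ is generated by a capped-off Seifert surface $F$ of square $k$, whose class is spherical. So $E=Y/\tau$ is exceptional. The class of $F$ generates $H_2(E)$, because $H_2(E,Y)$ is the first homology of a cyclic group with twisted coefficients, which is zero.

We claim that $\Arf(F)=1$. The exterior of $J$ is Seifert fibred over a disk, with singular fibres of orders $2n^2$ and $3n^2$. So it fibres over the circle with fibre a Seifert surface, and the monodromy $h$ has order $6n^2$. The surface retracts equivariantly to a graph with one orbit of $6n^2$ edges, and two orbits of vertices, of sizes $3$ and $2$. Hence the characteristic polynomial of $h$ is
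\[
\frac{(t^{6n^2}-1)(t-1)}{(t^2-1)(t^3-1)}.
\]
Its values at $1$ and $-1$ are $n^2$ and $3n^2$. The Seifert matrix $\Theta$ has odd denominators, and satisfies $\Theta^T=\Theta h$ and $\det(\Theta-\Theta^T)=1$. So $\det(\Theta+\Theta^T)=3$, which proves the claim.

By~\eqref{brown}, $E$ has a $\Pin^c$ structure with $\beta=\pm k+4$ whose line bundle has degree $\pm k$ on a generator of $H_2$. Every structure on $R\#\CP$ of that degree has $\beta=\pm1+(k^2-1)/2\equiv\pm k\pmod 8$. As $k$ is odd, these values differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth} and Corollary~\ref{count}]
Smooth manifolds have $\KS=0$. Conversely, let $\KS(X)=0$. If $X$ is not exceptional, Theorem~\ref{cancel} shows that it is homeomorphic to the smooth manifold given by Lemma~\ref{models}. If $X$ is exceptional, then $X$ and $E$ are both stably homeomorphic to $R\#\CP$. By Theorem~\ref{cancel} and Lemma~\ref{fake}, $X$ is homeomorphic to $R\#\CP$ or to $E$. The table counts the manifolds of Lemma~\ref{models}, together with $E$ when $n$ is odd.
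\end{proof}

\section{Proof of Theorem~\ref{cancel}}

Give $\Lambda$ the involution $\bar g=-g^{-1}$. We write $c(1)$, $c(-1)$ and, for $n$ even, $c(i)$ for the values of $c\in\Lambda$ at $g=1,-1,i$. For matrices, $*$ is the conjugate transpose, and $\equiv$ means equality modulo matrices of the form $\theta-\theta^*$. A subscript $p$ denotes tensor product with the $p$-adic integers $\Z_p$.

Let $Z$ be a manifold of the kind we are considering, and $W=\pi_2(Z)$. The intersection form $\lambda$ on $W$ is hermitian and non-singular; we take it to be linear in the second variable. On $W^0=\ker w_2$, the self-intersections of immersions with trivial normal bundle give a quadratic refinement $\mu\colon W^0\to\Lambda/\{\theta-\bar\theta\}$. The module $W$ need not be projective, and the determinant of an isometry is taken in $\Q[\pi]$, one field factor at a time.

We regard vectors $a_1,\dots,a_s\in W^0$ as a map $a\colon\Lambda^s\to W^0$, with adjoint $a^*w=(\lambda(a_j,w))_j$. Let $\psi$ be the upper triangular matrix with the $\lambda(a_j,a_k)$ above the diagonal and lifts of the $\mu(a_j)$ on it. The Gram matrix is $\Gamma=a^*a=\psi+\psi^*$. Call a map $\phi\colon W\to W$ \emph{tame} if, for some $a$ and some matrix $b$,
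\begin{equation}\label{tame}
\phi=1-aba^*,\qquad b^*\psi b\equiv b.
\end{equation}
Such a map preserves $\lambda$ and $\mu$, and $\det\phi=\det(1-\Gamma b)$. The same definition applies to $W_p$.

If $a=a'c$, we may replace $(a,b)$ by $(a',cbc^*)$. So we may always use one fixed surjection $a$ onto $W^0$. The composite of the tame maps given by $b$ and $b'$ is given by $b''=b'+bT$, where $T=1-\Gamma b'$. It is tame, because
\[
b''^*\psi b''\equiv b'+T^*bT+b'^*\Gamma bT=b''.
\]

\begin{lemma}\label{realize}
If $\phi$ is tame and $\det\phi=1$, then $\phi\oplus1$ is induced by a homeomorphism of $Z\,\#\,s(S^2\times S^2)$, for some $s$.
\end{lemma}

\begin{proof}
Write $H^s=\Lambda^s\oplus\Lambda^s$ for the hyperbolic form. Define an isometry of $W\oplus H^s$ by
\[
\sigma(a)(w,\xi,\eta)=(w+a\eta,\ \xi-a^*w-\psi\eta,\ \eta),
\]
and define $\sigma'(a)$ by exchanging the roles of $\xi$ and $\eta$. These are products of transvections along the standard spheres, so they are induced by homeomorphisms by the theorem of Cappell and Shaneson~\cite[Theorem 1.5]{CS}; see~\cite{HKa,Khan} for the topological case.

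An isometry of $H^s$ that preserves $\mu$ and has determinant $\pm1$ is also induced by a homeomorphism, after increasing $s$. Indeed it is simple, since $SK_1(\Lambda)=0$~\cite{BMS}. The group $L_5^s(\Z[\pi],w_1)$ vanishes for $\pi$ finite cyclic~\cite[\S\S3.4--3.5]{WallVI}. By the definition of that group~\cite[Chapter 6]{WallBook}, the isometry is stably a product of such transvections, of interchanges of the two spheres in a summand, and of rescalings of a hyperbolic pair by $\pm g$. The last two are induced by symmetries of $S^2\times S^2$ and by moving a summand around a loop.

Now let $\phi$ be as in~\eqref{tame}. Put $t(\xi)=((\psi b-1)\xi,-b\xi)$ and $t'(\xi)=(-\psi\xi,\xi)$. Then
\[
\sigma(a)\sigma'(ab^*)(w,0,0)=(\phi w,\ t(a^*w)).
\]
By~\eqref{tame}, $\lambda$ and $\mu$ vanish on the image of $t$. The matrix $(t\ t')$ has determinant $\pm1$. So does the matrix $b^*\Gamma-1$ of the pairing between $t$ and $t'$, because $\det\phi=1$. Hence $t$ extends to a hyperbolic basis of determinant $\pm1$. That is, there is an isometry $\rho$ of $H^s$, preserving $\mu$, with $\det\rho=\pm1$ and $\rho t(\xi)=(\xi,0)$. The composite $\sigma(\phi a)\,\rho\,\sigma(a)\,\sigma'(ab^*)$ sends $(w,0,0)$ to $(\phi w,0,0)$. So it equals $\phi\oplus\rho'$, where $\rho'$ preserves $\mu$ and has determinant $\pm1$. All four factors and $\rho'$ are stably induced by homeomorphisms.
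\end{proof}

\begin{lemma}\label{hasse}
The tame maps of $W_p$ form an open subgroup of the group of isometries of $\lambda$, and they form the whole group for almost all $p$. An isometry of $W$ that is tame at every $p$ is tame.
\end{lemma}

\begin{proof}
Fix a surjection $a$ onto $W^0$ and a rational section $s$ of it. For an isometry $\phi$, the matrix $b=s(1-\phi)s^*$ satisfies
\begin{equation}\label{eqs}
aba^*=1-\phi,\qquad b+b^*=b^*\Gamma b.
\end{equation}
The second equation says that $b^*\psi b-b$ is skew-hermitian. Twice a skew-hermitian matrix is $\equiv0$, so $\phi$ is tame whenever $b$ has entries in $2\Lambda_p$. This holds for $\phi$ near $1$, and for all $\phi$ if $p$ is large. A submonoid of a profinite group that contains an open subgroup is a group. This proves the first statement.

For the second, split $\Q[\pi]^s$ as the sum of the image of $s$ and the kernel of $a$, and write $b$ in blocks $b_{jk}$. The equations~\eqref{eqs} become
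\[
b_{11}=1-\phi,\qquad b_{21}=-b_{12}^*\phi,\qquad b_{22}+b_{22}^*=b_{12}^*b_{12}.
\]
Their solutions form an affine space over $\Q$, with coordinates $b_{12}$ and the skew part of $b_{22}$. By the Chinese remainder theorem there is an integral solution as close as we like to the given $2$-adic one. For a skew-hermitian matrix, being $\equiv0$ depends only on its class modulo twice the skew-hermitian matrices. So such a solution satisfies~\eqref{tame}.
\end{proof}

Now let $V=\pi_2(X)$ and $W=V\oplus H^r$. Tame maps of $V$ extend by the identity to tame maps of $W$. By the Euler characteristic, $V\otimes\Q$ has rank $\chi-1$ at the characters $g=\pm1$ and rank $\chi$ at every other character. For $n$ even let $V(i)=V\otimes_\Lambda\Q(i)$, which is a quadratic space because the involution is trivial on $\Q(i)$. For $n$ odd let $V(i)=0$. A \emph{frame} is a list $e_1,f_1,\dots,e_r,f_r$ in $W^0$ on which $\lambda$ and $\mu$ take the same values as on the standard basis of $H^r$.

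Let $A$ be the local factor of $\Lambda_2$ that contains the trivial character. It is the $2$-adic group ring of the largest $2$-group quotient of $\pi$. Put
\[
D=\{\bar u/u: u\in A^\times\},\qquad D_0=\{\bar u/u: u\in1+(1-g)(1+g^2)A\}.
\]
We say that an element of $\Lambda_2$ lies in one of these groups if its component in $A$ does. The proof of the next lemma occupies the last section.

\begin{lemma}\label{local}
The following hold.
\begin{itemize}
\item[(i)] For each $p$, some tame map of $W_p$ carries the standard frame to any given frame. For $p=2$ its determinant can be taken in $\pm D$.
\item[(ii)] $D$ is generated by $D_0$ and $\bar g/g$.
\item[(iii)] Let $d\in\Lambda_p$ satisfy $d\bar d=1$. Assume that $d(i)=1$ if $n$ is even, and that $d(1)=1$ if $\chi=1$. If $p=2$, assume that $d\in D_0$, and also that $d(1)\equiv1\pmod8$ if $X$ is exceptional. Then $d$ is the determinant of a tame map of $V_p$ that is the identity on $V(i)\otimes\Q_p$.
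\item[(iv)] Let $n$ be even. For $p$ odd, the tame maps of $V_p$ induce all isometries of the image of $V_p$ in $V(i)\otimes\Q_p$, and this image is a unimodular lattice. Let $C_p$ be the group of rotations induced by tame maps of $V_p$, with determinant in $D$ if $p=2$. Then the finite adelic points of $\SO(V(i))$ are $\SO(V(i))\cdot\prod_pC_p$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{cancel}]
Suppose that $X\,\#\,r(S^2\times S^2)$ is homeomorphic to $X'\,\#\,r(S^2\times S^2)$, with $r\geq1$. The summands on the right give a second frame $e'_j,f'_j$ in $W$. We are free to interchange $e_1'$ and $f_1'$, or to replace them by $ge_1'$ and $\bar g^{-1}f_1'$, since homeomorphisms induce these changes.

It suffices to find a tame map of determinant $1$ that carries the standard frame to the second. For then Lemma~\ref{realize} gives a homeomorphism of further stabilizations that matches all the standard classes. Glue the traces of the two stabilizations by this homeomorphism, choosing the belt spheres on the two sides to be algebraically dual. The result is an $s$-cobordism from $X$ to $X'$, which is a product because $\pi$ is finite~\cite{FQ}.

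By (i) there are tame maps $\phi_p$ of $W_p$ carrying the first frame to the second. By Witt's theorem there is a rational isometry $\gamma$ doing the same. We may compose these on the right with tame maps of $V_p$ and with isometries of $V\otimes\Q$, respectively. After an interchange if necessary, $\det\phi_2\in D$. If $n$ is even, use reflections to make all the determinants equal to $1$ at $i$. Then (iv) lets us arrange that every $\phi_p$ agrees with $\gamma$ at the character $i$. By (ii), rescaling $e_1',f_1'$ gives $\det\phi_2\in D_0$. This changes $\gamma$ and all the $\phi_p$ by one and the same isometry, so their agreement at $i$ persists.

Elements of $D_0$ have value $\equiv1\pmod4$ at $g=1$. If $\chi=1$, the two frames are bases of the free part of $W\otimes_\Lambda\Z$. All our determinants then have the same value $\pm1$ at $g=1$, and this value must be $1$.

Suppose that $X$ is not exceptional, or that $(\det\phi_2)(1)\equiv1\pmod8$. By (iii) we can make $\det\phi_p=1$ for all $p$ without changing anything at $i$. We can do the same for $\gamma$, by rescaling a vector of an orthogonal basis. Then $(\gamma^{-1}\phi_p)_p$ is a finite adelic point of the group $G$ of isometries of $V\otimes\Q$ that have determinant $1$ and are the identity on $V(i)$.

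For $d$ odd, the involution exchanges the factors of $\Q[\pi]$ in which $g$ has orders $d$ and $2d$, and these contribute a special linear group to $G$. If $4\mid d$ and $d>4$, it acts non-trivially on $\Q(\zeta_d)$. The fixed field contains $\zeta_d-\zeta_d^{-1}$, so it has no real place, and the contribution is a special unitary group over that field. Thus $G$ is semisimple and simply connected, with no non-trivial factor that is compact at infinity. By strong approximation~\cite[Theorem 7.12]{PR}, $G(\Q)$ is dense in the finite adelic points.

By Lemma~\ref{hasse} we can therefore write $\gamma^{-1}\phi_p=hk_p$, with $h\in G(\Q)$ and every $k_p$ tame. The map $\phi=\gamma h=\phi_pk_p^{-1}$ preserves $W$, has determinant $1$, and carries the first frame to the second. It is tame at each $p$, and hence tame. So $X'$ is homeomorphic to $X$.

Finally, let $X$ be exceptional, and suppose that neither $X'$ nor $X''$ is homeomorphic to $X$. Use the same $r$ for both. Their local maps $\phi'_p$ and $\phi''_p$, normalized as above, have $2$-adic determinant $\equiv5\pmod8$ at $g=1$. The tame maps $\phi_p''(\phi_p')^{-1}$ carry the frame of $X'$ to that of $X''$, and their $2$-adic determinant is $\equiv1\pmod8$ at $g=1$. The argument above, with $X'$ in place of $X$, shows that $X''$ is homeomorphic to $X'$.
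\end{proof}

\section{Proof of Lemma~\ref{local}}

Most of the maps we need are Cayley transforms. Given $a$ and $\psi$, let $\omega\equiv0$ be a matrix such that $u=\det(1+\psi\omega)$ is a unit. Put $T=(1+\psi\omega)^{-1}$ and $b=\omega T$. Then
\[
b^*\psi b-b=T^*\bigl(\omega^*(\psi-\psi^*)\omega-\omega\bigr)T\equiv0,\qquad 1-\Gamma b=(1-\psi^*\omega)T.
\]
So $1-aba^*$ is tame, with determinant $\bar u/u$. For a single vector $a_1$ we denote this map by $[a_1;\omega]$. For two vectors and $\omega=\left(\begin{smallmatrix}0&c\\-\bar c&0\end{smallmatrix}\right)$ we denote it by $[a_1,a_2;c]$. With $\mu_j$ the chosen lift of $\mu(a_j)$, we have in the two cases
\begin{equation}\label{u}
u=1+\mu_1\omega,\qquad u=1-\lambda(a_1,a_2)\bar c+\mu_1\mu_2c\bar c.
\end{equation}
The first map is always the identity at $i$. The second is the identity at $i$ if $c(i)=0$.

The ring $\Lambda_p$ is a product of local rings, which the involution permutes. By a \emph{block} we mean a local factor that it preserves, or the product of two that it exchanges. In the second case we write $\varepsilon,\bar\varepsilon$ for the idempotents. Tame maps can be constructed one block at a time. In every block other than $A$, the residue fields have at least three elements and there is an element $\theta$ with $\theta+\bar\theta=1$. In such a block every skew element is $\equiv0$.

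\begin{proof}[Proof of \textup{(i)}]
By induction, passing to orthogonal complements, it suffices to move one hyperbolic pair $e',f'$ to another pair $e,f$. For $v\in W^0_p$ orthogonal to $e$ and $f$, and a lift $c$ of $\mu(v)$, the map $[e,v;1]$ is the transvection
\[
\sigma_e(v,c)\colon w\longmapsto w+\lambda(e,w)v-\lambda(v,w)e-c\lambda(e,w)e.
\]
It has determinant $1$. Define $\sigma_f(v,c)$ similarly. Interchanging $e$ and $f$, or rescaling them, is also tame, because for $a=(e,f)$ the condition in~\eqref{tame} says only that $\lambda$ and $\mu$ are preserved. These maps have determinants $-1$ and $\bar u/u$.

Write $e'=w+\alpha e+\alpha'f$, and let $w'$ be the component of $f'$ orthogonal to $e$ and $f$. We first make $\alpha$ a unit. On a local factor where $\alpha$ and $\alpha'$ are both non-units, $\lambda(w',w)$ is a unit, since $\lambda(f',e')=1$. So in a local block, an interchange or a map $\sigma_e(w',c)$ does the job. In a block with two factors, the maps $\sigma_e(\varepsilon w',0)$ and $\sigma_e(\bar\varepsilon w',0)$ each change $\alpha$ on one factor only. Using them we make $\alpha$ or $\alpha'$ a unit on each factor. Then $\sigma_e(0,\theta-\bar\theta)$ makes $\alpha$ a unit for suitable $\theta$, as at most two residues of $\theta-\bar\theta$ must be avoided.

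Since $\mu(e')=0$, the element $c=-\bar\alpha'/\bar\alpha$ lifts $\mu(w/\alpha)$, and $\sigma_f(-w/\alpha,c)$ sends $e'$ to $\alpha e$. After rescaling, $e'=e$. Then $f'=f+w''-c''e$ with $c''$ a lift of $\mu(w'')$, so $f'=\sigma_e(w'',c'')f$.
\end{proof}

For the remaining parts put $\delta=g-g^{-1}$ and $A_0=\Z_2[\delta]\subset A$. The involution fixes the local ring $A_0$, and $A=A_0+A_0g$ because $g^2=1+\delta g$. An element of $A_0$ has equal values at $1$ and $-1$, and it lies in $\delta A_0$ if they are zero. Put $\cO=\Z_2[i]$ and $\varpi=1+i$.

\begin{proof}[Proof of \textup{(ii)}]
We may multiply $u$ by units of $A_0$ and by powers of $g$. First make $u(1)=1$. If $n$ is odd, then $g^2=1$ in $A$, and we only need to arrange $u(-1)\equiv1\pmod4$, which a power of $g$ does. If $n$ is even, the values at $i$ of $1+\delta A_0$ form the group $1+2i\Z_2+4\Z_2$. Together with $i$ this generates $\cO^\times$. So we can also make $u(i)=1$, and then $(1-g)(1+g^2)$ divides $u-1$.
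\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Let $K=S^1\cup_{2n}e^2$, and choose a map $K\to X$ inducing the identity of $\pi$. Let $z\in V^0$ be the image of the generator $(1-g)e^2$ of $\pi_2(K)$. The Poincar\'e dual of $v\in V$ lies in $H^2(X;\Lambda)$, and its restriction to $K$ takes some value $\nu(v)$ on $e^2$. Then
\begin{equation}\label{nu}
\lambda(v,z)=(1-g)\nu(v).
\end{equation}

\emph{Blocks other than $A$.} Suppose that $\lambda$ takes a unit value on some local factor of the block. Using $\theta$ or $\varepsilon$, we get a vector $v$ with $\lambda(v,v)$ a unit. Multiplying $v$ by $d$ and fixing its orthogonal complement is then a tame map of the required kind.

This applies to every block that does not contain the trivial character. For the homology of $X$ with coefficients in a residue field of such a block is concentrated in degree two, so $V_p$ is free of rank $\chi$ there. It also applies to the block of the trivial character when $p$ is odd and $\chi\geq2$. For at $g=1$, $\lambda$ is the intersection pairing between twisted and untwisted integral homology. This is unimodular of rank $\chi-1$ modulo torsion, and the spherical classes have index at most $2$.

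Suppose that $p$ is odd and $\chi=1$, and let $\varepsilon$ belong to the trivial character. If $p\nmid n$ the factor is $\Z_p$, and $d=1$ on this block. If $p\mid n$, the map $V\to H^2(X;\F_p)$ is onto, because $H_2(\pi;\F_p)$ vanishes with twisted coefficients. The restriction to $H^2(K;\F_p)$ is onto as well. So some $\varepsilon\nu(v)$ is a unit of $\varepsilon\Lambda_p$. By~\eqref{u} and~\eqref{nu}, the maps $[\bar\varepsilon v,\varepsilon z;c]$ realize every $d$ with $d(1)=1$.

\emph{The block $A$.} The spherical classes in $H_2(X;\F_2)$ form a space of dimension $\chi-1$, on which the self-intersection number is linear. So one of the following holds:
\begin{itemize}
\item[(a)] some $v\in V^0$ is non-zero in $H_2(X;\F_2)$;
\item[(b)] $\chi=1$;
\item[(c)] $\chi=2$ and $X$ has type I.
\end{itemize}

In case (a), change the map $K\to X$ by a sphere if necessary, so that $v\cdot[K]$ is odd. Then $\nu(v)$ is a unit of $A$, and after rescaling $v$ we have $\lambda(v,z)=1-g$. Write $\mu_1\mu_2=m_0+(1-g)m_1$ with $m_0\in\Z_2$. For $[v,z;c]$, with $c$ in the ideal $I=(1+g^2)A$, formula~\eqref{u} reads
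\[
u=(1+m_0c\bar c)\bigl(1-(1-g)\bar c\,h(c)\bigr),\qquad h(c)=\frac{1-m_1c}{1+m_0c\bar c}.
\]
The first factor does not affect $\bar u/u$. The ideal $I$ is invariant under the involution and lies in the maximal ideal. So for any $c_0\in I$ the equation $\bar c=c_0/h(c)$ can be solved in $I$ by iteration. Thus every element of $D_0$ is realized, and $c(i)=0$ when $n$ is even.

In case (c), choose $v$ of odd square. Then $\lambda(v,v)$ is a unit of $A$, and $V\otimes_\Lambda A$ is an orthogonal sum $Av\oplus V'$. In case (b) let $V'=V\otimes_\Lambda A$. In both cases $V'$ has rank zero at $g=\pm1$ and rank one at the other characters of $A$. It is cyclic, by~\eqref{hopf} and Nakayama's lemma. If $n$ is odd then $V'=0$.

If $n$ is even, let $w$ generate $V'$. The dual of $V'$ is the ideal $\delta A$ of elements vanishing at $\pm1$, so $\lambda(w,w)$ generates that ideal. In particular $w_2(w)=0$. Let $\alpha+\alpha'g$ lift $\mu(w)$, with $\alpha,\alpha'\in A_0$. Then $\lambda(w,w)=2\alpha+\alpha'\delta$. It follows that $\alpha\in\delta A_0$, and then that $\alpha'$ is a unit. So the lift $\mu_1=\alpha+\alpha'g$ is a unit, $\mu_1(-1)=-\mu_1(1)$, and $\lambda(w,w)\in\delta A_0^\times$.

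We now realize any $d=\bar u/u\in D$ with $d(1)=1$, that is, with $u(1)=u(-1)$. If $n$ is odd, $d=1$. If $n$ is even, $[w;\omega]$ has determinant $d$ provided that
\[
u-\bar u=\omega\,(\bar u\mu_1+u\bar\mu_1).
\]
The left side lies in $(g+g^{-1})\delta A_0$. The unit $\bar u\mu_1$ has opposite values at $\pm1$, so the bracket lies in $\delta A_0^\times$. Hence there is a solution $\omega=(g+g^{-1})s=gs-\overline{gs}$ with $s\in A_0$. This finishes case (b).

In case (c) it remains to realize the value $d(1)$, by maps that are the identity at $i$ and have determinant in $D$. The maps $[2v;(g+g^{-1})s]$, with $s\in\Z_2$, have determinant $1-4\lambda(v,v)b$, where $b(1)$ runs over $2\Z_2$. They give all values in $1+8\Z_2$, which is enough if $n$ is odd. If $n$ is even we also need one value $\equiv5\pmod8$. In this case every skew element of $A$ is $\equiv0$, so $2\lambda(v,v)$ lifts $\mu(2v)$. By~\eqref{u}, the determinant of $[w,2v;1]$ at $g=1$ is
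\[
\frac{1-2t}{1+2t}\equiv5\pmod8,\qquad\text{where } t=\mu_1(1)\,\lambda(v,v)(1)\text{ is odd.}
\]
The map $[w,(1-g)v;1+g]$ agrees with $[w,2v;1]$ at $i$, since $(1-i)(1+i)=2$. Its determinant at $g=1$ is $1$, since its Gram matrix vanishes there. The quotient of the two maps is what we need.
\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
For $p$ odd, $V_p$ is free over the blocks containing $\pm i$, so its image is a unimodular lattice. The orthogonal group of that lattice is generated by reflections in vectors of unit square~\cite[\S92]{OM}, and these lift to tame maps. So $C_p$ is its whole rotation group. If $\chi=1$ there is nothing more to prove.

At $p=2$ use the maps $[a_1,a_2;c]$ with $c$ in the maximal ideal of $A$. We take $(a_1,a_2)=(v,z)$ in case (a) and $(a_1,a_2)=(w,(1-g)v)$ in case (c). Evaluate everything at $i$, so that $c$ runs over $\varpi\cO$. Let $\rho_1,\rho_2$ be the roots of $\rho^2-\lambda(a_1,a_2)\rho+\mu_1\mu_2$. The formula $1-\Gamma b=(1-\psi^*\omega)(1+\psi\omega)^{-1}$ shows that our map rotates the plane of $a_1$ and $a_2$ with eigenvalues
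\[
\left(\frac{1-c\rho_1}{1-c\rho_2}\right)^{\pm1}.
\]
Its spinor norm is therefore $(1-c\rho_1)(1-c\rho_2)$.

The discriminant of the plane is $(\rho_1-\rho_2)^2=\lambda(a_1,a_2)^2-4\mu_1\mu_2$. In case (a) it lies in $\varpi^2(1+2\cO)$, as $\lambda(a_1,a_2)=1-i$. In case (c) it equals $-\lambda(w,w)(1-i)^2\lambda(v,v)$ and lies in $\varpi^4(1+2\cO)$, because units of $A$ fixed by the involution take values in $1+2\cO$ at $i$.

Since $\Z[i]$ is a principal ideal domain and $\cO^\times=\langle i\rangle(1+\varpi^3\cO)$, the group of finite ideles of $\Q(i)$ is
\begin{equation}\label{ideles}
\Q(i)^\times\cdot(1+\varpi^3\cO)\cdot\prod_{p\text{ odd}}(\Z[i]\otimes\Z_p)^\times.
\end{equation}

Suppose that $\chi=2$. The discriminant of $V(i)$ has even valuation at every prime, so it is $1$ or $i$ modulo squares. The computation at $2$ excludes $i$. So $V(i)$ is a hyperbolic plane, and the eigenvalue identifies $\SO(V(i))$ with the multiplicative group. For $p$ odd, $C_p$ consists of all units. The eigenvalues above fill $1+\varpi(\rho_1-\rho_2)\cO$, which contains $1+\varpi^3\cO$. Now~\eqref{ideles} gives the result.

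Suppose that $\chi\geq3$, so that we are in case (a). The group $\prod C_p$ is open by Lemma~\ref{hasse}. By strong approximation for the spin group, it is enough to show that $\SO(V(i))$ and the $C_p$ account for all adelic spinor norms. The global spinor norm is onto, since $\Q(i)$ has no real place, and for $p$ odd the spinor norms of $C_p$ include all units~\cite[\S\S92, 101, 104]{OM}. As $c$ runs over $2\cO$, the spinor norms $1-(1-i)c+\mu_1\mu_2c^2$ run over $1+\varpi^3\cO$. Again~\eqref{ideles} gives the result.
\end{proof}

\end{document}
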